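\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\journal{}

\begin{document}

\begin{frontmatter}

\title{PageRank Optimization by Keeping the Edges that Carry Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The PageRank of a node depends on which edges of the graph are present. Cs\'aji, Jungers and Blondel proved that, if some of the edges can be switched on or off at will, the largest attainable PageRank of a node can be found in polynomial time, even when the damping constant and the personalization vector belong to the input. We give a half-page proof of this theorem: solve one linear program for the flow of the random walk, and keep the edges whose flow is positive. Correctness follows by comparing the tight inequalities at two feasible points. No Markov decision theory, auxiliary states or convex hull theorem is needed. Finally, we show that linear programming itself can be replaced by an elementary greedy iteration.
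\end{abstract}

\end{frontmatter}

\section{Introduction}

{\em PageRank} \cite{BP} scores each node of a directed graph by how often a random walk visits it. A web-master who controls some hyperlinks may wish to make the score of a page as large as possible. The same question arises when one wants to bound the score although some links, called {\em fragile links}, are not known to be present. Avrachenkov and Litvak \cite{AL} studied the case in which the controlled links leave a single node, and de Kerchove {\em et al}.\ \cite{KNV} the case of all links leaving a set of nodes. Ishii and Tempo \cite{IT} posed the problem for an arbitrary set of links.

Cs\'aji, Jungers and Blondel \cite{CJB} proved that the general problem can be solved in {\em polynomial time}. They pass from PageRank to return times and build a stochastic shortest path problem, with auxiliary states for the fragile links and for damping. A separate argument treats the nodes all of whose links are fragile. The theory of Markov decision processes (MDPs) then supplies a linear program.

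Fercoq {\em et al}.\ \cite{FABG} gave a second proof, valid for any linear objective. They determine the convex hull of the transition vectors available at a node, and solve the resulting ergodic control problem by the ellipsoid method with separation oracles. They also use the frequencies of the links as variables, in the tradition of Manne \cite{Manne}. Bojchevski and G\"unnemann \cite{BG} obtain a compact linear program from an MDP with one auxiliary state per fragile link. They read the configuration off its nonzero variables, relying on the existence of a deterministic optimal policy.

In this paper we prove the theorem directly. The variables and inequalities of our linear program are essentially those of \cite{FABG}. Our contribution is the proof that this relaxation is exact, which uses only a textbook idea: if every inequality that is tight at an optimal point is tight at another feasible point, then the latter is optimal, too. This one step replaces the auxiliary states, the convex hull theorem and all of the MDP theory. It works for {\em any} optimal solution, and it covers damping and dangling nodes at the same time.

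The whole proof is in Sections \ref{sec:lp} and \ref{sec:round}. Like the proofs above, it uses the polynomial solvability of linear programs. Section \ref{sec:greedy}, which is independent of it, shows that even this result can be avoided.

\section{Definitions and Preliminaries}

In this section we fix the notation and state the problem. Probability distributions are {\em row} vectors, and $\one$ is the all-one column vector.

\subsection{PageRank}

Let $\mathcal{G}=(\V,\E)$ be a digraph on $\V=\{1,\dots,n\}$; loops and parallel edges are allowed. The edges in a given set $\F\subseteq\E$ are {\em fragile}, the others are {\em fixed}. A {\em configuration} is a subset $S\subseteq\F$. An edge is {\em active} if it is fixed or belongs to $S$, and $d_i$ denotes the number of active edges leaving node $i$.

If $d_i>0$, a walker at $i$ follows one of these edges, chosen uniformly. If $d_i=0$, the node is {\em dangling}, and the walker moves to $j$ with probability $D_{ij}$, where $D$ is an arbitrary given stochastic matrix. This covers the rules of adding a loop, linking to a sink, linking to all other nodes, and restarting. If one prefers to delete the dangling nodes of the input graph, this is done before the optimization, as in \cite{CJB}.

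Let $P^S$ be the transition matrix of this walk. Given a {\em damping constant} $c\in(0,1)$ and a {\em personalization vector} $z$, that is, a positive probability vector, the {\em PageRank vector} $\pi^S$ is the stationary distribution of
\[
G^S=(1-c)\,P^S+c\,\one z .
\]
Equivalently, since $I-(1-c)P^S$ is invertible, it is the unique solution of
\begin{equation}\label{eq:pr}
\pi^S=c\,z+(1-c)\,\pi^S P^S .
\end{equation}

\subsection{PageRank Optimization}

We study the following problem, where all numbers are rational and written in binary.

\begin{center}
\small
\begin{tabular}{|ll|}\hline
\multicolumn{2}{|l|}{\textsc{The Max-PageRank Problem}\rule[4mm]{0pt}{0pt}}\\
{\em Instance:} & A digraph $(\V,\E)$, a set $\F\subseteq\E$, a node $v$, and $c$, $z$, $D$ as above.\\
{\em Task:} & Find a configuration $S\subseteq\F$ maximizing $\pi^S_v$, and the maximum.\\[1mm]\hline
\end{tabular}
\end{center}

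\subsection{Linear Programming}

The next section uses one external result \cite{Khachiyan,Schrijver}: {\em if a linear program with rational coefficients has a nonempty and bounded feasible set, then an exact optimal solution can be computed in time polynomial in its binary size.}

\section{PageRank Optimization as a Flow Problem}\label{sec:flow}

A random walk sends the same flow along all active edges leaving a node, and none along the inactive ones. We relax this by asking only that no edge carry more flow than a fixed edge leaving the same node.

\subsection{The Linear Program}\label{sec:lp}

The variables are the flow $p_i$ through node $i$, the flow $x_e$ along edge $e$, and the flow $y_i$ that leaves $i$ by the dangling rule. We {\em maximize} $p_v$ subject to
\begin{subequations}\label{eq:lp}
\begin{align}
p_i&=y_i+\sum_{e\text{ leaves }i}x_e &&\text{for all } i,\label{eq:out}\\
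p_i&=c\,z_i+(1-c)\Big(\sum_{e\text{ enters }i}x_e+\sum_{j}y_jD_{ji}\Big) &&\text{for all } i,\label{eq:in}\\
y_i&=0 &&\text{if a fixed edge leaves } i,\label{eq:y}\\
x_e&\le x_f &&\text{if $f$ is fixed and $e,f$}\label{eq:cap}\\[-1mm]
&&&\text{leave the same node,}\notag
\end{align}
\end{subequations}
and $x\ge0$, $y\ge0$. The program has polynomial size. Summing \eqref{eq:out} and \eqref{eq:in} over $i$ gives $\sum_ip_i=c+(1-c)\sum_ip_i$. Hence $\sum_i p_i=1$, and the feasible set is bounded.

Every configuration $S$ has a {\em flow} $u^S=(\pi^S,x^S,y^S)$, defined as follows. A node $i$ that is not dangling divides $\pi^S_i$ equally among its active outgoing edges, a dangling node has $y^S_i=\pi^S_i$, and all other entries are zero. This point is feasible: \eqref{eq:in} is equation \eqref{eq:pr}, and the other constraints hold by construction. Therefore, the program has an optimal solution $u=(p,x,y)$, and
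\begin{equation}\label{eq:upper}
p_v\ \ge\ \pi^T_v\qquad\text{for every configuration } T .
\end{equation}

\subsection{Keeping the Edges that Carry Flow}\label{sec:round}

Take any optimal solution $u=(p,x,y)$ and let
\[
S=\{\,e\in\F : x_e>0\,\}.
\]
By \eqref{eq:in}, every $p_i$ is positive. If a fixed edge $f$ leaves $i$, then $x_f>0$, for otherwise \eqref{eq:out}, \eqref{eq:y} and \eqref{eq:cap} would give $p_i=0$. Thus, {\em an edge is active under $S$ if and only if it carries positive flow in $u$}. It follows that every inequality that is tight at $u$ is also tight at $u^S$:
\begin{enumerate}[(i)]
\item If $x_e=0$, then $e$ is inactive, so $x^S_e=0$.
\item If $x_e=x_f$ in \eqref{eq:cap}, then $x_e>0$, so $e$ and $f$ are both active and $x^S_e=x^S_f$.
\item If $y_i=0$, then $p_i>0$ forces positive flow on some edge leaving $i$, so $i$ is not dangling and $y^S_i=0$.
\end{enumerate}
Consequently, for small $\varepsilon>0$ the point $u+\varepsilon(u-u^S)$ is feasible: the equations and the tight inequalities hold with equality along the whole line, and the other inequalities have room to spare. Its objective value, $p_v+\varepsilon(p_v-\pi^S_v)$, cannot exceed the optimum $p_v$. Hence $\pi^S_v\ge p_v$. By \eqref{eq:upper}, the configuration $S$ is optimal and $\pi^S_v=p_v$.

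Since $u$ can be computed in polynomial time, we have proved the main theorem of \cite{CJB}.

\begin{theorem}\label{thm:main}
\textsc{Max-PageRank} is solvable in polynomial time in the Turing model, with the damping constant, the personalization vector and the rule for dangling nodes all given as part of the input.
\end{theorem}

The argument applies unchanged to any linear objective. In particular, it also solves the problem of minimizing the PageRank of $v$.

\subsection{Zero Personalization Entries and No Damping}

Theorem \ref{thm:main} does not need this subsection. We include it because the walk without damping is also discussed in \cite{CJB}.

Allow $c\in[0,1)$ and $z\ge0$, and add the equation $\sum_ip_i=1$ to the program. Every stationary distribution of every $G^T$ gives a feasible flow, as before. Define $u$ and $S$ as above, and let $U=\{i:p_i>0\}$. An edge leaving a node of $U$ is still active if and only if it carries flow.

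Consider a possible step of $G^S$ from $i\in U$ to $j$. Either $cz_j>0$, or the step follows an edge with positive flow, or $i$ is dangling and $y_iD_{ij}=p_iD_{ij}>0$. In each case $p_j>0$ by \eqref{eq:in}. So the walk cannot leave $U$, and $G^S$ has a stationary distribution $\pi$ supported on $U$. The flow of $\pi$ is tight wherever $u$ is: at the nodes of $U$ by (i)--(iii), and at the other nodes because it vanishes there. Hence $\pi_v=p_v$ as before. If $c>0$, then $\pi=\pi^S$ and we are done.

If $c=0$, we want an optimal configuration whose stationary distribution is unique. As in \cite{CJB}, assume that under some configuration $T$ the walk can reach $v$ from every node. Such a $T$ is found by a backward search from $v$, which adds a node as soon as one of its edges, or the dangling rule if it has no fixed edge, leads to a node already found. The assumption gives $p_v>0$, so $v$ lies in a recurrent class $C$ of $G^S$. Use $S$ at the nodes of $C$ and $T$ elsewhere. Then $C$ remains closed and can be reached from every node. The stationary distribution is therefore unique, and equals $\pi$ conditioned on $C$. It gives $v$ weight at least $p_v$, which is optimal.

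\section{PageRank Iteration with a Bonus}\label{sec:greedy}

We now give a second proof of Theorem \ref{thm:main}, for readers who count linear programming as part of the cost. Again $c\in(0,1)$ and $z>0$. The only fact we import is that rational linear systems can be solved in polynomial time \cite{Edmonds}.

The greedy PageRank Iteration of \cite{CJB} is shown there to be polynomial when $c$ and $z$ are fixed; see also \cite{HDJ}. We modify it by taking short steps and by paying a bonus at rarely visited nodes. The short steps and identity \eqref{eq:diff} below appear in conservative policy iteration \cite{KL}, and similar bonuses are used for exploration in \cite{HKSV}. The analysis is a logarithmic potential argument of the kind introduced by Karmarkar \cite{Karmarkar}; for an interior point method for MDPs, see \cite{Ye}.

\subsection{Mixed Matrices}

Let $\mathcal{R}_i$ be the set of the $i$-th rows of the matrices $G^S$. Rows can be chosen independently, because each depends only on the links leaving its own node. A matrix $G$ is {\em mixed} if each row $G_i$ is a convex combination of members of $\mathcal{R}_i$. Let $B$ be $|\E|!$ times the product of the denominators occurring in $c$, $z$ and $D$. Then $\log B$ is polynomial in the input size, and $B(1-c)P^S$ and $Bcz$ are integral. All entries of a mixed matrix, and hence of its stationary distribution, are at least $1/B$.

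Let $G=(1-c)P+c\one z$ be mixed, with stationary distribution $\pi$. For a column vector $r$ of {\em rewards}, define the {\em value vector} $h=(I-(1-c)P)^{-1}r$. Then $r=h-Gh+c(zh)\one$. If $G'$ is another mixed matrix, with stationary distribution $\pi'$, multiplying by $\pi'-\pi$ gives
\begin{equation}\label{eq:diff}
(\pi'-\pi)\,r=\sum_i\pi'_i\,(G'_i-G_i)\,h .
\end{equation}

A {\em greedy row} at $i$ is a row $q\in\mathcal{R}_i$ that maximizes $qh$. As in \cite{FABG}, it is found by sorting the fragile links leaving $i$ in decreasing order of $h$ at their endpoints, and trying each initial segment, including the empty one.

We also need the one-row case of O'Cinneide's perturbation bound \cite{OC}.

\begin{lemma}\label{lem:pert}
If mixed matrices $G$ and $G'$ differ only in row $i$, and $|G'_{ij}/G_{ij}-1|\le\varepsilon\le1/3$ for all $j$, then $|\pi'_k/\pi_k-1|\le3\varepsilon$ for all $k$.
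\end{lemma}

\begin{proof}
Delete row and column $i$ of $G$ to get a matrix $H$, whose row sums are less than one. The stationarity equations give
\[
(\pi_k/\pi_i)_{k\ne i}=(G_{ik})_{k\ne i}\,(I+H+H^2+\cdots).
\]
So each ratio $\pi_k/\pi_i$ changes by a factor in $[1-\varepsilon,1+\varepsilon]$, and so does their sum over all $k$, which is $1/\pi_i$. Thus $\pi'_k/\pi_k$ lies between $\frac{1-\varepsilon}{1+\varepsilon}$ and $\frac{1+\varepsilon}{1-\varepsilon}$.
\end{proof}

\subsection{The Algorithm}

Below, $\pi$ is the stationary distribution of the current matrix $G$, and $e_v$ is the $v$-th unit vector.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|rl|}
\multicolumn{2}{c}{\textsc{PageRank Iteration with a Bonus}}\\\hline
1. & $G:=G^{\F}$ and $K:=1$\\
2. & {\em While} $K\le 2n^2(nB)^{2n}$\\
3. & \quad compute $\pi$, and $h$ for the rewards $r=Ke_v+(n/\pi_k)_{k\in\V}$\\
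4. & \quad {\em If} the greedy row $q$ at some node $i$ satisfies $\pi_i\,(q-G_i)\,h>n$\\
5. & \qquad $M:=\sum_jq_j/G_{ij}$, \ $t:=1/(26n^2\lceil M\rceil)$, \ $G_i:=G_i+t\,(q-G_i)$\\
6. & \quad {\em Else} $K:=2K$\\
7. & compute $h$ for $r=e_v$, and let $S$ be the configuration of its greedy rows\\\hline
\multicolumn{2}{|l|}{{\em Output:} $S$ and $\pi^S_v$.}\\\hline
\end{tabular}
\end{center}

\begin{theorem}
The algorithm above solves \textsc{Max-PageRank} in polynomial time.
\end{theorem}

\begin{proof}
Let $G^*$ and $\pi^*$ belong to an optimal configuration. Line 7, applied to any mixed matrix, gives $\pi^S_v\ge\pi_v$, because every term on the right of \eqref{eq:diff} is nonnegative for $G'=G^S$. In particular, $\pi_v\le\pi^*_v$ throughout.

{\em Optimality.} If the test in line 4 fails at every node, then \eqref{eq:diff} with $G'=G^*$ gives
\[
K(\pi^*_v-\pi_v)+n\sum_k\frac{\pi^*_k}{\pi_k}-n^2\ \le\ n\sum_i\frac{\pi^*_i}{\pi_i},
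\]
that is, $K(\pi^*_v-\pi_v)\le n^2$. Hence, right after each assignment to $K$, including the first,
\begin{equation}\label{eq:gap}
K(\pi^*_v-\pi_v)\le2n^2 .
\end{equation}
When the loop ends, we therefore have $\pi^S_v\ge\pi_v>\pi^*_v-(nB)^{-2n}$. Multiply \eqref{eq:pr} by $B$ and apply Cramer's rule: the PageRank of $v$ under any configuration is a fraction with denominator at most $n!B^n\le(nB)^n$. Distinct fractions of this kind differ by at least $(nB)^{-2n}$, so $\pi^S_v=\pi^*_v$.

{\em Running time.} We show that line 5 increases the potential
\[
\Phi=K\pi_v+n\sum_k\ln\pi_k+\sum_{k,j}\ln G_{kj}.
\]
Put $\varepsilon=tM$. Since $1\le M\le B$, we have $t\le\varepsilon$ and $1/(52n^2)\le\varepsilon\le1/(26n^2)$. Write $G'_{ij}=(1+a_j)G_{ij}$ and $\pi'_k=(1+b_k)\pi_k$ for the updated values. Then $a_j=t(q_j/G_{ij}-1)$, so $|a_j|\le\varepsilon$ and $\sum_ja_j=\varepsilon-nt$. Lemma \ref{lem:pert} gives $|b_k|\le3\varepsilon$. By \eqref{eq:diff} and the test in line 4,
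\[
K(\pi'_v-\pi_v)+n\sum_kb_k=t\,\pi'_i\,(q-G_i)\,h\ \ge\ nt\,(1+b_i)\ \ge\ nt-3n\varepsilon^2 .
\]
Using $\ln(1+s)\ge s-s^2$ for $|s|\le1/2$, we obtain
\[
\Phi'-\Phi\ \ge\ (nt-3n\varepsilon^2)-9n^2\varepsilon^2+(\varepsilon-nt)-n\varepsilon^2\ \ge\ \varepsilon-13n^2\varepsilon^2\ \ge\ \frac{1}{104\,n^2}.
\]
While $K$ stays the same, $K\pi_v$ can grow by at most $2n^2$, by \eqref{eq:gap}, and the rest of $\Phi$ lies in $[-2n^2\ln B,\,0]$. So line 5 runs at most $208\,n^4(1+\ln B)$ times for each of the $O(n\log(2nB))$ values of $K$.

Finally, $B$ is a common denominator for the initial matrix, and each update multiplies the common denominator by the integer $1/t\le26n^2B$. Thus $G$ keeps polynomial binary size, and $\pi$ and $h$ are computed from it in polynomial time.
\end{proof}

\section{Conclusions}

We gave a direct proof that the PageRank of a node can be maximized in polynomial time over all configurations of an arbitrary set of fragile links. The flow of every configuration satisfies a small linear program. Conversely, the edges used by any optimal solution form an optimal configuration, because the flow of this configuration is tight wherever that solution is. The argument does not depend on the damping constant, the personalization vector or the rule for dangling nodes.

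We also showed that a greedy iteration with short steps and a bonus solves the same problem using only linear systems and sorting. Both algorithms are polynomial in the binary size of the input; neither is claimed to be strongly polynomial.

\end{document}
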